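\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\gL}{{\Lambda}}
\newcommand{\gG}{{\Gamma}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\coker}{{\rm coker}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\id}{{\rm id}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\begin{center}
{\LARGE\bf Computing Derived Symmetric Powers\\[1ex] in Higher Codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract}. We study the Dold-Puppe derived functors of $\Sym^n_R$ on a f.\ g.\ projective $R/I$-module $V$, where $I$ defines a regular immersion of codimension $d$. K\"ock computed them for $d=1$ and for $d=n=2$. We show that, for faithful $V$, they are all annihilated by $I$ if and only if $d\le 2$ or $n$ is invertible in $R/I$, and in all these cases we express them canonically in terms of $V$ and $I/I^2$. For $d=2$, $n=3$, this proves a conjecture of K\"ock. For prime $n$, we also determine their local structure in the remaining cases.}
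\end{quote}

\bigskip

\section*{Introduction}

The Riemann-Roch formula without denominators expresses the symmetric powers of a vector bundle, pushed forward along a regular closed immersion, in terms of the bundle and the conormal sheaf. It is an identity in a Grothendieck group. In \cite{Ko}, K\"ock proposed to explain this identity by computing the homology of a complex. In this paper, we determine exactly when this homology consists of modules on the subscheme, and we compute it whenever it does.

We fix the following data: a commutative ring $R$, a proper ideal $I$ with local generators forming a regular sequence of length $d\ge 1$, and a f.\ g.\ projective module $V$ over $A:=R/I$. We put $C:=I/I^2$, choose an $R$-projective resolution $P.$ of $V$, and define
\[X^n:=N\Sym^n\gG(P.),\qquad H^n_k(V):=H_k(X^n),\]
where $\gG$ and $N$ are the Dold-Kan functors (see \cite{DP}). Unless we form the sum over all $n$, we assume $n\ge 1$.

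The main theorem of \cite{Ko} (Theorem 3.2, combined with Proposition 2.4) says that
\[H^n_k(V)\cong L^n_k(V)\otimes C^{\otimes k}\qquad\mbox{if } d=1;\]
here, the Schur module $L^n_k(V)$ is the kernel of the Koszul differential on $\gL^k(V)\otimes\Sym^{n-k}(V)$. K\"ock also treats the case $d=n=2$ (Theorem 6.4), states a conjecture for $d=2$, $n=3$ (Example 6.6), and raises the problem of handling all $n$ for $d=2$. For $d\ge 3$ and $n=2$, he expects $2$-torsion to appear (Remark 6.5). If $n!$ is invertible, one obtains $H^n_k(V)$ from his result on tensor powers (Theorem 5.1) by taking invariants. K\"ock and Satkurunath \cite{KS} later showed that, for $d=2$ and $n=3$, the functors $H^3_k$ and their cross effects have the conjectured values on free modules of rank $1$. They left open both the conjecture itself and the problem of finding a candidate for the functor $H^3_2$.

We prove the following four results.

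(A) {\em Let $d\le 2$ and let $n$ be arbitrary. Then $H^n_k(V)$ is a projective $A$-module. It is canonically isomorphic to the part of weight $n$ and degree $k$ in the kernel of an explicit Koszul type differential on}
\[\Sym(V)\otimes\gL(C\otimes V)\otimes D(\gL^2(C)\otimes V)\]
(Theorem 3.1). For $d=1$, this is K\"ock's theorem. For $d=2$, $n=3$, we deduce his conjecture (Corollary 3.4). We also obtain the Riemann-Roch formula for all symmetric powers in codimension $2$ without blowing up (Corollary 3.5).

(B) {\em Let $d$ be arbitrary and let $n$ be invertible in $A$. Then $\gL(C)\otimes H^n_*(V)$ is canonically isomorphic to the homology of the $n$-th derived symmetric power, over $A$, of the graded module $\gL(C)\otimes V$} (Theorem 4.1). This describes $H^n_k(V)$ in terms of $A$, $V$ and $C$ alone. Locally, it can be read off from the homology of a symmetric product of tori (Corollary 4.2). It need not be projective.

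(C) {\em If $d\ge 3$, if $n$ is not invertible in $A$, and if $V$ is faithful, then $I$ does not annihilate $H^n_{2n-2}(V)$} (Theorem 5.1). So the hypotheses of (A) and (B) describe the exact range in which the answer is a module over $A$.

(D) {\em If $n=p$ is a prime, then, locally and for every $d$, the module $H^p_k(V)$ is either given by {\rm (B)} or is an explicit direct sum of copies of $A$ and of subquotients of $R/(f_1^p,\ldots,f_d^p)$, where $I=(f_1,\ldots,f_d)$} (Theorem 6.1). This covers the symmetric square over an arbitrary ring and exhibits the expected $2$-torsion.

If $d\ge 3$ and $n$ is composite and not invertible in $A$, we do not determine the homology.

The method is best seen for $d=2$, $I=(f_1,f_2)$ and $V=A$. Modulo $I$, the Koszul resolution of $A$ has zero differential; let $x,y_1,y_2,z$ be its basis. By d\'ecalage, the homology of $\bigoplus_n X^n/IX^n$ is the tensor product of the polynomial algebra on $x$, the exterior algebra on $y_1,y_2$ and the divided power algebra on $z$. The first order part of the differential of $X^n$ gives two Bockstein operators $\beta_1,\beta_2$ on this algebra. The part of weight $n$ has rank $4n$, and it turns out to be free of rank $n$ over the exterior algebra on $\beta_1,\beta_2$. This forces $X^n$ to be a sum of $n$ shifted Koszul complexes. Hence $H^n_k(V)$ is the kernel of the Bockstein homomorphism. The latter statement involves no choices, so no comparison of cross effects is needed.

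Several ingredients are taken from the literature. D\'ecalage is due to Bousfield and Quillen (see \cite{Il}, \cite{BMT}). Complexes built from symmetric, exterior and divided powers as in (A) go back to Weyman \cite{We}. In section 6, we use Koszul complexes to shift derived functors of $\Sym^p$, as Touz\'e does over a field in \cite{To}. In characteristic $2$, the relation between derived squares of a complex and its Frobenius pull-back has been exploited by VandeBogert and Walker \cite{VW}.

\bigskip

\section*{\S 1 On Bockstein Homomorphisms}

After fixing some conventions, we introduce the Bockstein homomorphism of a complex with respect to $I$. We then give a condition under which its kernel is the homology of the complex.

All complexes are concentrated in non-negative degrees, and $[-k]$ raises degrees by $k$. We write $D$ for the divided power algebra and $z^{(m)}$ for the divided powers of $z$. Let $E$ be the exterior algebra over $\ZZ$ on generators $e_1,\ldots,e_d$ of degree $1$, and let $\iota_i$ be the contraction of $E$ with $\iota_i(e_j)=\delta_{ij}$.

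By the {\em free situation} we mean the following: $I$ is generated by a regular sequence $f_1,\ldots,f_d$, $V=A^r$, and $P.=K^r$ is the sum of $r$ copies of the Koszul complex $K=(R\otimes E,\sum f_i\iota_i)$. In this case, $X^n$ arises by the base change $t_i\mapsto f_i$ from the corresponding complex for the ideal $(t_1,\ldots,t_d)$ of $\ZZ[t_1,\ldots,t_d]$. We call the latter the {\em universal situation}. There, $X^n$ has an {\em internal grading} in which each $t_i$ and each $e_i$ has degree $1$.

Our constructions commute with localization, and $X^n$ is contractible at primes not containing $I$. So, exactness and bijectivity of canonical maps may be checked in the free situation.

{\bf Definition 1.1.} Let $X$ be a complex of projective $R$-modules and $\bar X:=X/IX$. Let $\rho:H_k(X)\ra H_k(\bar X)$ be the reduction map. The {\em Bockstein homomorphism} $\beta$ is the connecting homomorphism of $0\ra C\otimes_A\bar X\ra X/I^2X\ra\bar X\ra 0$. As $C$ is flat over $A$, we obtain a complex
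\begin{equation}\label{E}
0\longrightarrow H_k(X)\stackrel{\rho}{\longrightarrow}H_k(\bar X)\stackrel{\beta}{\longrightarrow}C\otimes_AH_{k-1}(\bar X)
\end{equation}
which is functorial in $X$.

If $I$ is generated by the regular sequence $f_1,\ldots,f_d$, we write $\beta=\sum\bar f_i\otimes\beta_i$. Thus $\beta_i[\bar b]=[\bar b_i]$ whenever $\partial b=\sum f_ib_i$.

{\bf Lemma 1.2.} Let $I$ be generated by the regular sequence $f_1,\ldots,f_d$.\\
(a) For a tensor product of two complexes, we have $\beta_i(a\times b)=\beta_i(a)\times b+(-1)^{|a|}a\times\beta_i(b)$.\\
(b) We have $\beta_i^2=0$ and $\beta_i\beta_j=-\beta_j\beta_i$.\\
(c) Suppose that there is a quasi-isomorphism $X\ra Z$ to a complex $Z$ of $A$-modules. Then there is an isomorphism $H_*(\bar X)\cong E\otimes H_*(X)$ under which $\rho(h)=1\otimes h$ and $\beta_i=-\iota_i\otimes\id$. In particular, (\ref{E}) is exact.

{\bf Proof.} Assertion (a) is the Leibniz rule for the differential. For (b), we use the quasi-isomorphism $K\otimes X\ra\bar X$. The operator $\iota_i\otimes\id$ anticommutes with the differential of $K\otimes X$. A cycle $1\otimes b+\sum e_i\otimes c_i+\ldots$ satisfies $\partial b=-\sum f_ic_i$. Hence $\beta_i$ is induced by $-\iota_i\otimes\id$, and (b) follows. In (c), the map $K\otimes X\ra K\otimes Z$ is a quasi-isomorphism. It is compatible with the $\iota_i$ and with the inclusions of $X=K_0\otimes X$ and $Z=K_0\otimes Z$. Since $IZ=0$, we have $H_*(K\otimes Z)=E\otimes H_*(Z)$. This proves (c).

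{\bf Example 1.3.} Let $W$ be the graded $A$-module $\gL(C)\otimes V$, viewed as a complex with zero differential. In the free situation, $e_i\mapsto\bar f_i$ identifies $H_*(\bar P.)$ with $W$, and $\beta_i=\iota_i$. Under this identification, the iterated Bockstein homomorphism $H_k(\bar P.)\ra C^{\otimes k}\otimes V$ is the antisymmetrization map, which is injective. So the identification is independent of all choices. By gluing, we obtain the familiar isomorphism $\Tor^R_*(A,V)=H_*(\bar P.)\cong W$ in general.

\bigskip

\section*{\S 2 Symmetric Powers Modulo the Ideal}

First, we describe the homology of $\bar X^n$ in terms of $V$ and $C$, and we equip it with an action of $\gL(C)$. Then, for $d\le 2$, we make this homology and its Bockstein homomorphism explicit. Tensor products and powers of $A$-modules are taken over $A$. The homology of a simplicial algebra carries the shuffle product.

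{\bf Proposition 2.1} (D\'ecalage). For a f.\ g.\ projective $A$-module $M$, there are isomorphisms of algebras
\[H_*N\Sym\gG(M[-1])\cong\gL(M),\qquad H_*N\Sym\gG(M[-2])\cong D(M),\]
functorial in $M$ and compatible with base change. The contribution of $\Sym^m$ is $\gL^m(M)$ in degree $m$ and $D^m(M)$ in degree $2m$, respectively.

{\bf Proof.} See I 4.3.2 in \cite{Il} and section 3.4 in \cite{BMT}.

{\bf Definition 2.2.} Let $\cS:=\Sym\gG(C[-1])$ and $\cM:=\cS\otimes V$. We put
\[T^n_k:=T^n_k(V,C):=H_kN\Sym^n_A(\cM),\qquad T^n:=\bigoplus_kT^n_k,\qquad T:=\bigoplus_{n\ge0}T^n,\]
and call $n$ the {\em weight} and $k$ the {\em degree}. For $c\in\gG(C[-1])_q$, multiplication by $c$ on $\cM_q$ extends uniquely to a derivation of $\Sym_A(\cM_q)$. These derivations depend linearly on $c$. They commute with each other, since they do so on $\cM_q$. Hence $\Sym^n_A(\cM)$ is a simplicial $\cS$-module, and $T^n$ is a graded module over $H_*N(\cS)=\gL(C)$.

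{\bf Lemma 2.3.} There are homotopy equivalences $\gG(\bar P.)\simeq\gG(W)\simeq\cM$, canonical up to homotopy. They induce isomorphisms
\[H_k(\bar X^n)\cong H_kN\Sym^n\gG(W)\cong T^n_k\]
which are multiplicative and functorial in $V$. In the free situation, the $\beta_i$ are graded derivations of $T$.

{\bf Proof.} A complex of projective $A$-modules with projective homology is the sum of its homology and a contractible complex, as one sees by induction on the degree. So, homotopy classes of maps between two such complexes are the same as maps between their homology modules. This applies to $\bar P.$, $W$ and $N(\cM)$, which all have homology $W$ by Example 1.3 and Proposition 2.1. Now we use that $\bar X^n=N\Sym^n_A\gG(\bar P.)$ and that functors preserve simplicial homotopies. The last assertion follows from Lemma 1.2(a), because the shuffle product $X^m\otimes X^n\ra X^{m+n}$ is defined over $R$.

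For the rest of this section, let $d\le 2$ and $\omega:=\gL^2(C)$. We have $W=V\oplus(C\otimes V)[-1]\oplus(\omega\otimes V)[-2]$. Proposition 2.1, the Eilenberg-Zilber theorem and the K\"unneth formula give an isomorphism of algebras
\begin{equation}\label{T}
T\cong\Sym(V)\otimes\gL(C\otimes V)\otimes D(\omega\otimes V).
\end{equation}
Explicitly,
\[T^n_k\cong\bigoplus_{a+b+c=n,\ b+2c=k}\Sym^a(V)\otimes\gL^b(C\otimes V)\otimes D^c(\omega\otimes V).\]

{\bf Definition 2.4.} For $\varphi\in C^*$, let $\iota_\varphi$ be the contraction of $W$ with $\varphi$. Let $\delta_\varphi$ be the graded derivation of the right hand side of (\ref{T}) which extends $\iota_\varphi$ and satisfies $\delta_\varphi(\zeta^{(m)})=\iota_\varphi(\zeta)\zeta^{(m-1)}$ for $\zeta\in\omega\otimes V$. (It is the sum of a Koszul differential on the first two factors and a dual Koszul differential on the last two.) As $\delta_\varphi$ is linear in $\varphi$, these derivations define a map $\delta:T^n_k\ra C\otimes T^n_{k-1}$. We put
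\[L^n_k(V,C):=\ker(\delta:T^n_k\ra C\otimes T^n_{k-1}).\]

For $d=1$, we have $T^n_k=\Sym^{n-k}(V)\otimes\gL^k(V)\otimes C^{\otimes k}$, and hence $L^n_k(V,C)=L^n_k(V)\otimes C^{\otimes k}$.

{\bf Lemma 2.5.} If $d\le 2$, then $\beta=\delta$.

{\bf Proof.} We may assume that we are in the free situation. Both maps are $A$-linear and commute with the map from the universal situation, whose image spans $T$ by (\ref{T}). So it suffices to treat the universal situation. There, $T$ is torsion-free and $T\otimes\QQ$ is generated by its part of weight $1$. The components of $\beta$ and $\delta$ are derivations, and they agree in weight $1$ by Example 1.3. Hence they are equal.

\bigskip

\section*{\S 3 Computation of the Homology in Codimension Two}

In this section, we compute $H^n_k(V)$ for $d\le 2$ and all $n$. We then derive K\"ock's conjecture and the Riemann-Roch formula.

{\bf Theorem 3.1.} Let $d\le 2$. For all $n\ge 1$ and $k\ge 0$, the reduction map is an isomorphism
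\[H^n_k(V)\cong L^n_k(V,C)\]
which is functorial in $V$ and compatible with products. These modules are f.\ g.\ projective over $A$. If $d=2$ and $V$ has rank $r$, their ranks are given by
\[1+(1+s)^2\sum_{n\ge1,\,k\ge0}\rank\,H^n_k(V)\,s^ku^n=\left(\frac{(1+su)^2}{(1-u)(1-s^2u)}\right)^r.\]

We begin with the free situation for $V=A$. Let $x$, $y_i$ and (if $d=2$) $z$ denote the elements $1$, $e_i$ and $e_1\wedge e_2$ of $T^1=A\otimes E$. By Lemma 1.2(b), $T^n$ is a module over the exterior algebra $\cB$ over $A$ on the symbols $\beta_1,\ldots,\beta_d$.

{\bf Lemma 3.2.} For $d=2$, the $\cB$-module $T^n(A,C)$ is free with basis $g_j:=x^{n-j}z^{(j)}$, $1\le j\le n$. For $d=1$, it is free with basis $x^{n-1}y_1$.

{\bf Proof.} The case $d=1$ is clear, since $T^n$ has the $A$-basis $x^{n-1}y_1$, $x^n$. Let $d=2$. We have $\beta_iy_j=\delta_{ij}x$, $\beta_1z=y_2$ and $\beta_2z=-y_1$. With $z^{(-1)}:=0$, Lemma 2.5 gives
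\begin{eqnarray*}
\beta_1g_j&=&x^{n-j}y_2z^{(j-1)},\\
\beta_2g_j&=&-x^{n-j}y_1z^{(j-1)},\\
\beta_2\beta_1g_j&=&x^{n-j+1}z^{(j-1)}-x^{n-j}y_1y_2z^{(j-2)}.
\end{eqnarray*}
The last element is $x^n$ for $j=1$ and $g_{j-1}-x^{n-j}y_1y_2z^{(j-2)}$ for $j\ge 2$. On the other hand, the monomial basis of $T^n$ consists of $x^n$, the elements $g_j$ and $x^{n-j}y_iz^{(j-1)}$ for $1\le j\le n$, and the elements $x^{n-j}y_1y_2z^{(j-2)}$ for $2\le j\le n$. So the $4n$ elements $g_j$, $\beta_1g_j$, $\beta_2g_j$, $\beta_2\beta_1g_j$ form an $A$-basis too.

{\bf Proposition 3.3.} The complex $N\Sym^n\gG(K)$ is homotopy equivalent to $K$ if $d=1$, and to $\bigoplus_{j=0}^{n-1}K[-2j]$ if $d=2$.

{\bf Proof.} Homotopy equivalences survive base change. So we may work in the universal situation, where $A=\ZZ$. We filter $X^n$ by the subcomplexes $I^mX^n$. This filtration is finite in each internal degree, so its spectral sequence converges. The $E^1$-term is $R\otimes_\ZZ T^n$ with the differential $\sum t_i\otimes\beta_i$. By Lemma 3.2, this complex is isomorphic to $K$ if $d=1$, and to $\bigoplus_{j=0}^{n-1}K[-2j]$ if $d=2$. Thus $E^2$ is concentrated in even homological degrees, and $E^2=E^\infty$. Therefore $H_k(X^n)$ is an infinite cyclic group for $k=0$ (if $d=1$) or $k=0,2,\ldots,2n-2$ (if $d=2$), and it vanishes otherwise. Each of these groups lies in a single internal degree, so it is isomorphic to $R/I$ as an $R$-module.

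Suppose that the truncation $\tau_{\le 2j-2}X^n$ is the sum of its shifted homology modules in the derived category. The obstruction to the same statement for $\tau_{\le 2j}X^n$ lies in
\[\bigoplus_{i<j}\Ext_R^{2(j-i)+1}(H_{2i}(X^n),H_{2j}(X^n)).\]
This group vanishes, because $R/I$ has projective dimension at most $2$. By induction, $X^n$ is isomorphic to the asserted complex in the derived category. As both complexes consist of projective modules, they are homotopy equivalent.

{\bf Proof of Theorem 3.1.} By Lemma 2.5, the first assertion amounts to the exactness of (\ref{E}) for $X^n$. We may assume that we are in the free situation. By the Eilenberg-Zilber theorem, $X^n$ is homotopy equivalent to
\[\bigoplus_{n_1+\ldots+n_r=n}N\Sym^{n_1}\gG(K)\otimes\ldots\otimes N\Sym^{n_r}\gG(K).\]
By Proposition 3.3, this is homotopy equivalent to a finite sum of shifts of complexes $K^{\otimes m}$, where $m\ge 1$ because $n\ge 1$. The map $K^{\otimes m}\ra A\otimes K^{\otimes(m-1)}$ is a quasi-isomorphism to a complex of f.\ g.\ free $A$-modules with zero differential. Hence $H^n_k(V)$ is f.\ g.\ free, and (\ref{E}) is exact by Lemma 1.2(c). The same lemma gives $T^n\cong E\otimes H^n_*(V)$. Together with (\ref{T}), this yields the rank formula, and Theorem 3.1 is proved.

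For $n\ge 2$, the cokernel of the comultiplication $D^n(V)\ra D^{n-1}(V)\otimes V$ is the coSchur module $\tilde L^n_{n-2}(V)$. For $n=3$, the following corollary is the conjecture in Example 6.6 of \cite{Ko}.

{\bf Corollary 3.4.} Let $d=2$ and $n\ge 2$. There are functorial isomorphisms
\[H^n_k(V)\cong\left\{\begin{array}{ll}
\Sym^n(V)&\mbox{for }k=0\\
L^n_1(V)\otimes C&\mbox{for }k=1\\
\tilde L^n_{n-2}(V)\otimes C\otimes\omega^{\otimes(n-2)}&\mbox{for }k=2n-3\\
D^n(V)\otimes\omega^{\otimes(n-1)}&\mbox{for }k=2n-2\\
0&\mbox{for }k\ge 2n-1,
\end{array}\right.\]
and there is a functorial exact sequence
\[0\ra D^2(V)\otimes\Sym^{n-2}(V)\otimes\omega\ra H^n_2(V)\ra L^n_2(V)\otimes\Sym^2(C)\ra 0.\]
(Note that $L^3_2(V)\cong\gL^3(V)$.)

{\bf Proof.} The cases $k=0,1$ are immediate from Definition 2.4. Next, we have
\[T^n_2=\left(\Sym^{n-2}(V)\otimes\gL^2(C\otimes V)\right)\oplus\left(\Sym^{n-1}(V)\otimes\omega\otimes V\right)\]
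and $C\otimes T^n_1=C\otimes C\otimes\Sym^{n-1}(V)\otimes V$. On the second summand, $\delta$ is induced by the inclusion $\omega\ra C\otimes C$, whose cokernel is $\Sym^2(C)$. So the projection to the first summand identifies $L^n_2(V,C)$ with the kernel of
\begin{eqnarray*}
\Sym^{n-2}(V)\otimes\gL^2(C\otimes V)&\ra&\Sym^2(C)\otimes\Sym^{n-1}(V)\otimes V\\
g\otimes(c\otimes v)\wedge(c'\otimes v')&\mapsto&cc'\otimes(gv\otimes v'-gv'\otimes v).
\end{eqnarray*}
This map is induced by the surjection in the Cauchy sequence (see Chapter III of \cite{ABW})
\[0\ra\omega\otimes D^2(V)\ra\gL^2(C\otimes V)\ra\Sym^2(C)\otimes\gL^2(V)\ra 0,\]
followed by the Koszul differential on $\Sym^{n-2}(V)\otimes\gL^2(V)$. The latter has kernel $L^n_2(V)$. This gives the asserted exact sequence.

The locally defined maps $b\mapsto(\bar f_1\wedge\bar f_2)\otimes\beta_2\beta_1(b)$ do not depend on $f_1,f_2$, by Lemma 1.2(b). So they define a map $T^n_{k+2}\ra\omega\otimes T^n_k$. By the proof of Theorem 3.1, $T^n$ is locally a free $\cB$-module. In a free $\cB$-module, $\beta_2\beta_1$ has image $\ker\beta_1\cap\ker\beta_2$, and its kernel is the sum of the images of $\beta_1$ and $\beta_2$. Hence
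\[\omega\otimes L^n_k(V,C)\cong\coker(C^*\otimes T^n_{k+3}\ra T^n_{k+2}),\]
where the map is $\varphi\otimes b\mapsto\delta_\varphi(b)$. Now $T^n_m=0$ for $m>2n$, and
\[T^n_{2n}=D^n(V)\otimes\omega^{\otimes n},\qquad T^n_{2n-1}=D^{n-1}(V)\otimes V\otimes C\otimes\omega^{\otimes(n-1)}.\]
The map $C^*\otimes T^n_{2n}\ra T^n_{2n-1}$ is induced by the comultiplication and by the contraction isomorphism $C^*\otimes\omega\cong C$. This settles the cases $k\ge 2n-3$.

Now let $i:Y\hookrightarrow Y'$ be a regular closed immersion of codimension $2$ with conormal sheaf $\cC$, where $Y'$ is noetherian and has enough locally free sheaves. Let $\cV$ be a locally free $\cO_Y$-module of finite rank and $\cP.$ a finite locally free resolution of $i_*(\cV)$. Let $\sigma_n$ be the $n$-th symmetric power operation. As in section 4 of \cite{Ko}, $\sigma_n(c,v)$ denotes the universal polynomial with $\sigma_n(c,v)\lambda_{-1}(c)=\sigma_n(v\lambda_{-1}(c))$. The next corollary verifies the condition formulated at the beginning of section 6 of \cite{Ko}.

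{\bf Corollary 3.5.} The $k$-th homology sheaf of $N\Sym^n\gG(\cP.)$ is $i_*L^n_k(\cV,\cC)$, and
\[\sum_k(-1)^k[L^n_k(\cV,\cC)]=\sigma_n([\cC],[\cV])\quad\mbox{in}\quad K_0(Y).\]

{\bf Proof.} The isomorphisms of Theorem 3.1 are canonical, so they glue. The maps $\sum\bar f_i\otimes\beta_i$ define a complex
\[0\ra L^n_k(\cV,\cC)\ra T^n_k\ra\cC\otimes T^n_{k-1}\ra\Sym^2(\cC)\otimes T^n_{k-2}\ra\ldots\]
It is exact, because locally $T^n\cong E\otimes H^n_*$ as in Lemma 1.2(c) and the Koszul complex $\Sym(\cC)\otimes\gL(\cC)$ resolves $\cO_Y$. Hence
\[\sum_k[L^n_k(\cV,\cC)]s^k=\lambda_s([\cC])^{-1}\sum_k[T^n_k]s^k.\]
We may assume that $\cV$ has constant rank. By (\ref{T}), the right hand side is the specialization of a universal power series $\ell(s)$ whose coefficients are symmetric polynomials in the formal roots of $v=[\cV]$ and $c=[\cC]$. The same exact sequence for free $\ZZ$-modules $V$ and $C$ shows that these coefficients are the characters of the modules $L^n_k(V,C)$. So $\ell(s)$ is a polynomial. By (\ref{T}), we have $\ell(-1)\lambda_{-1}(c)=\sigma_n(v-cv+\lambda_2(c)v)$. As the ring of symmetric polynomials is a domain, we conclude that $\ell(-1)=\sigma_n(c,v)$.

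The Euler characteristic of $N\Sym^n\gG(\cP.)$ is $\sigma_n(i_*[\cV])$ by Lemma 6.1 of \cite{Ko}. Thus Corollary 3.5 yields the Riemann-Roch formula $\sigma_n(i_*[\cV])=i_*\sigma_n([\cC],[\cV])$.

\bigskip

\section*{\S 4 Invertible Exponents in Arbitrary Codimension}

In this section, $d$ is arbitrary and $n$ is invertible in $A$. No assumption is made on the primes which do not divide $n$. We first give a canonical description of $H^n_k(V)$ and then an explicit local one.

{\bf Theorem 4.1.} Let $n$ be invertible in $A$. Then (\ref{E}) is exact for $X^n$, and the map
\[\gL(C)\otimes_AH^n_*(V)\ra T^n(V,C),\qquad\lambda\otimes h\mapsto\lambda\cdot\rho(h),\]
is bijective. In particular, there is a canonical isomorphism
\[H^n_k(V)\cong T^n_k(V,C)\,/\,C\cdot T^n_{k-1}(V,C).\]

{\bf Proof.} We may assume that we are in the free situation and that $n$ is invertible in $R$. For a module $M$, let
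\[\Sym^n(M)\stackrel{\Delta}{\longrightarrow}M\otimes\Sym^{n-1}(M)\stackrel{\mu}{\longrightarrow}\Sym^n(M)\]
be the comultiplication and the multiplication. We have $\mu\Delta=n$. By the Eilenberg-Zilber theorem, $X^n$ is therefore a retract of $P.\otimes X^{n-1}$ up to homotopy. The map $P.\otimes X^{n-1}\ra V\otimes X^{n-1}$ is a quasi-isomorphism to a complex of $A$-modules. By Lemma 1.2(c), the sequence (\ref{E}) is exact for $P.\otimes X^{n-1}$, and hence for $X^n$.

The maps $\Delta$ and $\mu$ induce maps $\Delta_*:T^n\ra W\otimes T^{n-1}$ and $\mu_*:W\otimes T^{n-1}\ra T^n$. By naturality, it does not matter whether we form them with $\gG(\bar P.)$ or with $\cM$. The first description shows that they commute with $\beta_i$. Here, by Lemma 1.2(a),
\[\beta_i(w\otimes b)=\iota_i(w)\otimes b+(-1)^{|w|}w\otimes\beta_i(b)\quad\mbox{on}\quad W\otimes T^{n-1}.\]
The anticommutator of this operator with $m_j:w\otimes b\mapsto(\bar f_j\wedge w)\otimes b$ is $\delta_{ij}$.

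Let $\varepsilon_j$ denote the action of $\bar f_j\in C$ on $T^n$. The derivation attached to $c$ in Definition 2.2 equals $\mu\circ(c\otimes\id)\circ\Delta$ on $\Sym^n(\cM_q)$. By the associativity of the shuffle map, we get $\varepsilon_j=\mu_*m_j\Delta_*$. Consequently,
\[\beta_i\varepsilon_j+\varepsilon_j\beta_i=\delta_{ij}\,\mu_*\Delta_*=n\,\delta_{ij}.\]
Since $n$ is invertible and $\beta_1^2=0$, it follows that $T^n=\ker\beta_1\oplus\varepsilon_1(\ker\beta_1)$ and that $\varepsilon_1$ is injective on $\ker\beta_1$. The operators $\beta_i,\varepsilon_i$ with $i\ge 2$ preserve $\ker\beta_1$. Repeating the argument, we find that $T^n$ is the direct sum of the isomorphic images $\varepsilon_{i_1}\cdots\varepsilon_{i_m}(\ker\beta)$ of $\ker\beta$, taken over all $i_1<\ldots<i_m$. As $\ker\beta=\rho(H^n_*(V))$, this proves Theorem 4.1.

{\bf Corollary 4.2.} In the free situation, let $n$ be invertible in $A$. Then
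\[H^n_k(A^r)\cong(B_k\otimes_\ZZ A)\oplus\Tor_1^\ZZ(B_{k-1},A).\]
Here, $B_k=0$ for $k<0$, and the f.\ g.\ $\ZZ[1/n]$-modules $B_k$, $k\ge 0$, are determined recursively by
\[\bigoplus_{j=0}^dB_{k-j}^{\oplus\binom dj}\cong H_k(\Theta^n/\Sigma_n;\ZZ[1/n]),\]
where $\Theta$ is the disjoint union of $r$ real tori of dimension $d$.

{\bf Proof.} We may invert $n$ in $R$. Let $X$ be the complex $X^n$ for the ring $S=\ZZ[1/n][t_1,\ldots,t_d]$, and let $B_k:=H_k(X)$. By the previous proof, $X$ is a retract in the derived category of a complex $Z$ of modules over $S/(t_1,\ldots,t_d)=\ZZ[1/n]$. This ring is a principal ideal domain, so $Z\cong\bigoplus H_k(Z)[-k]$. The composition
\[\textstyle\bigoplus B_k[-k]\ra\bigoplus H_k(Z)[-k]\cong Z\ra X\]
is then an isomorphism. Since $\ZZ[1/n]\otimes^L_SR\cong A$, we have $B_k\otimes^L_SR\cong B_k\otimes^L_\ZZ A$. This gives the first formula.

Let $\Theta.$ be the singular simplicial set of $\Theta$. The simplicial group $\ZZ[\Theta.]$ is homotopy equivalent to $\gG(E^r)$, and $\Sym^n(\ZZ[\Theta.])=\ZZ[\Theta.^n/\Sigma_n]$. So the second formula is Theorem 4.1 for $S$. It determines the $B_k$, because cancellation holds for f.\ g.\ modules over $\ZZ[1/n]$.

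The homology of symmetric products is classical; see \cite{Mi}.

{\bf Example 4.3.} Let $d=n=3$ and $r=1$. After inverting $3$, the homology of $N\Sym^m\gG(\ZZ[-3])$ is a single group $\ZZ/2$ for $m=2,3$, placed in degree $5$ and $8$, respectively (see \cite{BMT}). So the torsion of $T^3$ over $\ZZ[1/3]$ is an $\FF_2$-vector space with Poincar\'e series $s^5(1+s)^3$. The free part has Poincar\'e series $(1+s)^3(1+3s^2+s^3+6s^4)$. Hence, if $3$ is invertible in $A$, the modules $H^3_k(A)$, $k=0,\ldots,6$, are
\[A,\quad 0,\quad A^3,\quad A,\quad A^6,\quad A/2A,\quad\{a\in A:2a=0\}.\]

\bigskip

\section*{\S 5 A Class not Annihilated by the Ideal}

We now show that the hypotheses of Theorems 3.1 and 4.1 cannot be weakened. The obstruction is the top homology class from codimension $2$, multiplied by a third generator of $I$.

{\bf Theorem 5.1.} Let $V$ be a faithful $A$-module. Then the following conditions are equivalent:\\
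(i) $d\le 2$, or $n$ is invertible in $A$.\\
(ii) The sequence (\ref{E}) is exact for $X^n$ and all $k$.\\
(iii) $I$ annihilates $H^n_k(V)$ for all $k$.\\
(iv) $I$ annihilates $H^n_{2n-2}(V)$.

{\bf Proof.} Theorems 3.1 and 4.1 show that (i) implies (ii). Clearly, (ii) implies (iii) and (iii) implies (iv). We now assume (iv), $d\ge 3$ and $n\ge 2$, and we prove that $n$ is invertible in $A$. We may pass to the free situation. Then $A$ is a direct summand of $V$, so we may assume that $V=A$.

We give $e_1,e_2$ the {\em level} $0$, $e_3$ the level $1$, and $e_4,\ldots,e_d$ the level $2$. This defines a grading of the complex $Y:=N\Sym^n_\ZZ\gG(E)$, and hence a decomposition of $T^n=H_*(A\otimes Y)$ into summands $T^n_{(l)}$. As a graded module, $X^n$ is $R\otimes Y$. Modulo $I^2$, its differential is $\partial_0+\sum f_i\partial_i$. Here, $\partial_0$ is the differential of $Y$, and $\partial_i$ is an endomorphism of $Y$ which lowers the level by the level of $e_i$. If $b\in R\otimes Y$ has level $l$ and is a cycle modulo $I$, we can write $\partial_0b=\sum f_ib_i$ with all $b_i$ of level $l$, and then
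\begin{equation}\label{L}
\beta_i[\bar b]=[\bar b_i+\partial_i\bar b].
\end{equation}
Thus $\beta_1$ and $\beta_2$ preserve the level, and $\beta_3(T^n_{(l)})\subseteq T^n_{(l)}\oplus T^n_{(l-1)}$.

Let $E'\subset E$ be the subalgebra generated by $e_1,e_2$. The parts of $Y$ of level $0$ and $1$ are
\[N\Sym^n\gG(E')\quad\mbox{and}\quad N\left(\gG(e_3\wedge E')\otimes\Sym^{n-1}\gG(E')\right).\]
So $T_{(0)}$ is the algebra on $x,y_1,y_2,z$ of section 3, obtained from the universal situation for $d=2$ by tensoring with $A$. The operators $\beta_1,\beta_2$ act on it as in Lemma 3.2. It is spanned by classes of cycles of $Y$, so $\beta_3(T_{(0)})=0$ by (\ref{L}). Moreover, multiplication is an isomorphism
\[(e_3\wedge E')\otimes T^{n-1}_{(0)}\cong T^n_{(1)}.\]
Let $\cB$ be the exterior algebra over $A$ on $\beta_1,\beta_2$. Filtering $T^{n-1}_{(0)}$ by degree, we obtain a finite filtration of the $\cB$-module $T^n_{(1)}$ with free quotients. So $T^n_{(1)}$ is free over $\cB$. Its part of degree $2n+1$ is spanned by $wz^{(n-1)}$, where $w:=e_3\wedge e_1\wedge e_2$. Hence each element of $T^n_{(1)}$ of degree $2n-1$ which is killed by $\beta_1$ and $\beta_2$ is a multiple of $\beta_2\beta_1(wz^{(n-1)})$.

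By Theorem 3.1 for $\ZZ[t_1,t_2]$ and base change, there is a cycle $h\in X^n_{2n-2}$ with $[\bar h]=\beta_2\beta_1(z^{(n)})$. By (iv), we have $f_3h=\partial b$ for some $b$. The class $\eta:=[\bar b]\in T^n_{2n-1}$ satisfies
\[\beta_1\eta=\beta_2\eta=0,\qquad\beta_3\eta=[\bar h].\]
Its component of level $1$ is therefore $a\,\beta_2\beta_1(wz^{(n-1)})$ for some $a\in A$. Only this component contributes to the part of $\beta_3\eta$ of level $0$. Since $\beta_3w=z$, we obtain
\[[\bar h]=a\,\beta_2\beta_1\beta_3(wz^{(n-1)})=a\,\beta_2\beta_1(z\cdot z^{(n-1)})=an\,[\bar h].\]
By Lemma 3.2, $[\bar h]$ belongs to an $A$-basis of $T^n_{(0)}$. Hence $an=1$, and Theorem 5.1 is proved.

{\bf Remark 5.2.} In all cases, $H^n_k(V)$ is annihilated by $\binom njf^j$ for $f\in I$ and $1\le j\le n$, and in particular by $nI$. Indeed, over the polynomial ring $R[\xi]$, multiplication by $1+f\xi$ on $P.[\xi]$ is homotopic to the identity. So $(1+f\xi)^n$ acts as the identity on $H^n_k(V)[\xi]$.

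\bigskip

\section*{\S 6 Computations for Prime Exponents}

Let $p$ be a prime. In this section, we compute $H^p_k(V)$ in the free situation when $(p-1)!$ is invertible in $R$. In a local ring, at least one of $p$ and $(p-1)!$ is invertible. Together with Corollary 4.2, this therefore determines $H^p_k(V)$ locally for all $R$ and $d$. The isomorphisms below are not claimed to be functorial in $V$.

We put $q:=2p-2$ and $R':=R/(f_1^p,\ldots,f_d^p)$. We define integers $c_k$ by $\sum c_ks^k=(1+s+\ldots+s^{p-1})^d$, and integers $b_k$ by requiring that $(1+s)^d\sum b_ks^k$ be the coefficient of $u^p$ in
\[\prod_{j\ {\rm odd}}(1+s^ju)^{r\binom dj}\prod_{j\ {\rm even}}(1-s^ju)^{-r\binom dj}.\]

{\bf Theorem 6.1.} In the free situation, let $(p-1)!$ be invertible in $R$. Then there are isomorphisms of $R$-modules
\[H^p_k(A^r)\cong\left\{\begin{array}{ll}
A^{b_k-rc_k}\oplus(I^kR'/pI^{k+1}R')^r&\mbox{if }k>0,\ k\equiv 0\bmod q\\[0.5ex]
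A^{b_k}\oplus\{a\in I^kR':pa=0\}^r&\mbox{if }k>1,\ k\equiv 1\bmod q\\[0.5ex]
A^{b_k}&\mbox{otherwise}.
\end{array}\right.\]

For the proof, let $O:=\ZZ[1/(p-1)!]$, $S:=O[t_1,\ldots,t_d]$, $J:=(t_1,\ldots,t_d)$ and $S':=S/(t_1^p,\ldots,t_d^p)$. The part of $S'$ of degree $k$ is free of rank $c_k$ over $O$. Let $K$ now be the Koszul complex over $S$. For a functor $F$ on free $S$-modules, we write $H_k(F):=H_kNF\gG(K^r)$. For the functors used below, this is an $S$-module with an internal grading. We put $X:=N\Sym^p\gG(K^r)$ and $H_k:=H_k(X)$, and we call $k$ {\em exceptional} if it is a positive multiple of $q$.

{\bf Lemma 6.2.}\\
(a) $H_k$ vanishes in internal degrees $<k$, and it is f.\ g.\ free over $O$ in internal degree $k$.\\
(b) If $k$ is not exceptional, then $H_k$ vanishes in internal degrees $>k$.\\
(c) If $k$ is exceptional, there is a graded $S$-linear map $\theta_k:H_k\ra(S'/pS')^r$ which is surjective in degree $k$ and bijective in degrees $>k$.

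{\bf Proof.} (a) The module $X_k$ has an $S$-basis consisting of the non-degenerate products $(a_1,\sigma_1)\cdots(a_p,\sigma_p)$, where $a_i$ is a basis element of $K^r_{k_i}$ and $\sigma_i:[k]\ra[k_i]$ is an order preserving surjection. Non-degeneracy means that each of the $k$ pairs $\{j-1,j\}$ is separated by some $\sigma_i$. As $\sigma_i$ separates exactly $k_i$ pairs, the internal degree $\sum k_i$ is at least $k$. So $X_k$ vanishes in internal degrees $<k$. In internal degree $k$, we have $X_{k+1}=0$, and $H_k$ is a submodule of a f.\ g.\ free $O$-module.

(b), (c) We splice the exact Koszul complexes
\begin{eqnarray*}
&&0\ra D^p\ra D^{p-1}\otimes\gL^1\ra\ldots\ra D^1\otimes\gL^{p-1}\ra\gL^p\ra 0,\\
&&0\ra\gL^p\ra\gL^{p-1}\otimes\Sym^1\ra\ldots\ra\gL^1\otimes\Sym^{p-1}\ra\Sym^p\ra 0.
\end{eqnarray*}
This gives exact sequences $0\ra F_{j+1}\ra Q_j\ra F_j\ra 0$, $0\le j<q$, with $F_0=\Sym^p$ and $F_q=D^p$. Since $(p-1)!$ is invertible, each $Q_j$ is a direct summand of the $p$-th tensor power functor. The quasi-isomorphism $K^{\otimes p}\ra O\otimes_SK^{\otimes(p-1)}$ therefore shows that $H_m(Q_j)$ is concentrated in internal degree $m$. Consider the exact sequences
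\[H_{k-j}(Q_j)\ra H_{k-j}(F_j)\ra H_{k-j-1}(F_{j+1})\ra H_{k-j-1}(Q_j)\]
in an internal degree $m\ge k$. The right hand term vanishes, and so does the left hand term unless $j=0$ and $m=k$. So the composite
\begin{equation}\label{S}
H_k\ra H_{k-q}(D^p)
\end{equation}
of the connecting homomorphisms is surjective in degree $k$ and bijective in degrees $>k$.

For a free $S$-module $M$, let $\Phi(M)$ be its base change along the homomorphism $S\ra S/pS$, $a\mapsto a^p$. There is a functorial exact sequence
\[0\ra\Sym^p(M)\ra D^p(M)\ra\Phi(M)\ra 0,\]
where the second map sends $m^{(p)}$ to $1\otimes m$. Indeed, in terms of a basis, the first map sends a monomial $m^\alpha$ to $\alpha!\,m^{(\alpha)}$; the factor $\alpha!$ is a unit, except for $p$-th powers of basis elements, where it is $p$ times a unit. As $\Phi$ is additive, $N\Phi\gG(K^r)=\Phi(K)^r$. This is a resolution of $(S'/pS')^r$. Hence $H_j(D^p)\cong H_j$ for $j\ge 1$. Since $H_0=\Sym^p(O^r)$ lies in internal degree $0$, the map $H_0(D^p)\ra(S'/pS')^r$ is bijective in positive degrees. Finally, $H_j(D^p)=0$ for $j<0$. Now (b) and (c) follow by iterating (\ref{S}).

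{\bf Lemma 6.3.} Let $U_k:=J^kS'/pJ^{k+1}S'$. Then $H_k\cong O^{b_k-rc_k}\oplus U_k^r$ if $k$ is exceptional, and $H_k\cong O^{b_k}$ otherwise. Here, $O=S/J$ is placed in internal degree $k$.

{\bf Proof.} By Lemma 6.2, the part of $H_k$ of internal degree $k$ is free of rank $\dim_\QQ(H_k\otimes\QQ)$. Over $\QQ$, the module $T^p$ is the module of $\Sigma_p$-coinvariants of the graded tensor power $W^{\otimes p}$, because the shuffle map is equivariant. So this rank equals $b_k$, by Theorem 4.1 for $\QQ[t_1,\ldots,t_d]$. This settles the case where $k$ is not exceptional.

Let $k$ be exceptional. The map ${\rm GL}_{b_k}(O)\ra{\rm GL}_{b_k}(\FF_p)$ is surjective, since $1,\ldots,p-1$ are units in $O$. So we can choose a basis of $H_k$ in degree $k$ such that $\theta_k$ maps the first $rc_k$ elements to the monomial basis of $(S'/pS')^r$ in degree $k$, and the others to zero. The latter elements are killed by $J$, because $\theta_k$ is injective in degrees $>k$. The former elements, together with all elements of degree $>k$, span a complementary $S$-submodule $H'$. We define a bijection $H'\ra U_k^r$ by matching the bases in degree $k$ and by $\theta_k$ in degrees $>k$. It commutes with the maps to $(S'/pS')^r$. These maps are $S$-linear and injective in degrees $>k$, so the bijection is $S$-linear.

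{\bf Proof of Theorem 6.1.} We have $X^p=X\otimes_SR$. Let $M$ be a graded $S$-module which is f.\ g.\ free over $O$ and vanishes in degrees $<a$. It has a finite filtration whose quotients are copies of $O$ in degrees $\ge a$. Using the Koszul resolution of $O$, we see:

$(\ast)$ $\Tor^S_i(M,R)=0$ for $i>0$, and $M$ has a graded free resolution whose $i$-th term is generated in degrees $\ge a+i$.

Applying $(\ast)$ to $S'/J^kS'$, we get $J^kS'\otimes_SR=I^kR'$. The exact sequence
\begin{equation}\label{U}
0\ra J^{k+1}S'\stackrel{p}{\longrightarrow}J^kS'\ra U_k\ra 0
\end{equation}
now shows that
\[U_k\otimes_SR\cong I^kR'/pI^{k+1}R',\qquad\Tor^S_1(U_k,R)\cong\{a\in I^{k+1}R':pa=0\},\]
and that the higher Tor modules vanish. By Lemma 6.3, the hyper-Tor spectral sequence reduces to exact sequences
\[0\ra H_k\otimes_SR\ra H^p_k(A^r)\ra\Tor^S_1(H_{k-1},R)\ra 0.\]
The right hand term vanishes unless $l:=k-1$ is exceptional. It remains to split the sequence in that case.

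Since $\Tor^S_i(H_j,R)=0$ for $i\ge 2$ and all $j$, the module $H_k(X\otimes^L_SR)$ does not change if we replace $X$ by its truncation $\tau_{\ge l}\tau_{\le k}X$. This truncation is classified by an element of $\Ext^2_S(H_l,H_k)$ of internal degree $0$. By Lemma 6.3, $(\ast)$ and the mapping cone for (\ref{U}), the module $H_l$ has a graded free resolution whose term of homological degree $2$ is generated in degrees $\ge l+2$. But $k$ is not exceptional, so $H_k$ is concentrated in degree $l+1$. Hence the classifying element vanishes, and the truncation is $H_l[-l]\oplus H_k[-k]$. This proves Theorem 6.1.

{\bf Example 6.4.} For $p=2$, there is no condition on $R$. We have $c_k=\binom dk$, and $b_k$ equals $\binom dk\binom{r+1}2$ for $k$ even and $\binom dk\binom r2$ for $k$ odd. So, in the free situation, we obtain for $k\ge 2$:
\[H^2_k(V)\cong\left(\gL^2(V)\otimes\gL^k(C)\right)\oplus\left\{\begin{array}{ll}
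(I^kR'/2I^{k+1}R')^r&\mbox{for }k\mbox{ even}\\[0.5ex]
\{a\in I^kR':2a=0\}^r&\mbox{for }k\mbox{ odd}.
\end{array}\right.\]
In the universal situation with $r\ge 1$, this module has non-trivial $2$-torsion exactly when $k$ is even and $k<d$. This confirms the expectation in Remark 6.5 of \cite{Ko} that such torsion occurs for $d\ge 3$. If $R$ has characteristic $2$, we simply get $H^2_k(R/I)\cong I^k\cdot R/(f_1^2,\ldots,f_d^2)$ for all $k\ge 2$.

\end{document}
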